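\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\def\ot{\otimes}
\def\CC{{\mathbb C}}
\def\CE{{\mathcal E}}
\def\CJ{{\mathcal J}}
\def\CS{{\mathcal S}}
\def\CW{{\mathcal W}}
\theoremstyle{plain}
\newtheorem{defn}{\bfseries Definition}
\newtheorem{thm}{\bfseries Theorem}
\newtheorem{lem}{\bfseries Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}
\newtheorem{ex}{\sc Example}
\begin{document}

\begin{center}
{\bf\large\sc
Weight preserving tensor space representations\\[1mm]
of the Temperley--Lieb algebra of arbitrary rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2mm}

\begin{abstract}
All unitary representations of the Temperley--Lieb algebra $TL_N(Q)$ on
$(\CC^n)^{\ot N}$ that conserve an additive charge with $n$ distinct
one--site values are found. No restriction is placed on $n$, on $Q$, or
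on the rank $r$ of the generator. The representations are described by
partitions of the set of charges, and the least value of $Q$ is the least
number of blocks in such a partition. As a consequence, Bytsko's lists of
the representations spanned by one or two Clebsch--Gordan vectors of
$U_q(su_2)$ are extended to any number of vectors. For $q=1$, there are
$2^{2S}$ such representations of rank $\lfloor (2S+1)^2/4\rfloor$ for
every spin~$S$. For generic $q$, there is no non--trivial one of rank
greater than two. The exact range of $Q$ is also determined without any
conservation law for $r=2$, for $r=4$, and for $r=3$ with
$n\not\equiv1\pmod 4$.
\end{abstract}

\section{Introduction}

A unitary tensor space representation of the Temperley--Lieb algebra
$TL_N(Q)$ \cite{TeLi} sends the $k$--th generator to
$I_n^{\ot(k-1)}\ot T\ot I_n^{\ot(N-k-1)}$, where $T$ is a matrix of the
following kind.

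\begin{defn}
Let $Q>0$. A non--zero operator $T$ on $\CC^n\ot\CC^n$ is called a
solution of size $n$ if, with $T_{12}=T\ot I_n$ and $T_{23}=I_n\ot T$,
\begin{equation}\label{TL}
 T^*=T,\qquad T^2=Q\,T,\qquad
 T_{12}T_{23}T_{12}=T_{12},\qquad T_{23}T_{12}T_{23}=T_{23}.
\end{equation}
We denote by $r$ the rank of $T$ and by $P=T/Q$ the projection on its range.
\end{defn}

Each solution yields an R--matrix and an integrable spin chain.
Solutions of arbitrary rank were studied by Bytsko in \cite{By1}. He
proved that $Q\geq n/r$ and that $Q$ lies in a discrete set if $4r>n^2$.
He also considered projections on subspaces spanned by the vectors
$|J,m\rangle_q$ in the tensor square of a simple $U_q(su_2)$--module, and
he listed those of rank one and two that give solutions at $q=1$ or for
all $q>0$ (Theorems 5 and~6 there).

The following has been established since. Solutions of rank one are
classified \cite{By2}. If $4r>n^2$, then $Q^2=n^2/r\in\{1,2,3\}$
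\cite{By3}; see also \cite{Le}. A solution with $Q=2$ exists exactly when
$n^2-4r$ is a perfect square \cite{LPW}. For $r=2,3,4$, solutions with $Q$
in certain half--lines are constructed in \cite{By3}, where the bound
$Q\geq 2n/(r+1)$ is conjectured. Constant R--matrices that conserve the
multiset of indices are classified in all dimensions \cite{MaRo}, and
those that conserve only the sum of the indices are classified for $n=3$
\cite{HMR}.

Our main result removes two hypotheses from the classification in
\cite{By1}: the bound $r\leq2$ and the invariance under the Casimir
element. We retain only the invariance under the Cartan generator, that
is, the conservation of magnetization, and we find the general solution
of~(\ref{TL}).

Section~2 contains this result (Theorem~\ref{Main}). In Section~3, we
deduce the exact range of $Q$ for these solutions (Theorem~\ref{Range}).
We also give the exact range for solutions of small rank with no symmetry
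assumed (Theorem~\ref{Low}). In Section~4, we extend Theorems 5 and~6 of
\cite{By1} to all ranks (Theorem~\ref{List}). Remarks \ref{Open1} and
\ref{Open2} say what is not settled here. The proofs are collected in the
Appendix.

\section{Weight preserving solutions}

\subsection{Balanced partitions}

Let $\Sigma$ be a set of $n$ distinct real numbers and let
$\{e_i\}_{i\in\Sigma}$ be an orthonormal basis of~$\CC^n$. Define $H$ by
$He_i=i\,e_i$. The {\em weight} of $e_i\ot e_j$ is $i+j$. An operator on
$\CC^n\ot\CC^n$ is {\em weight preserving} if it commutes with
$H\ot I_n+I_n\ot H$. The spin $S$ chain corresponds, after a shift of the
weights, to $\Sigma=\{0,1,\ldots,2S\}$. Other choices of $\Sigma$ cover
every action of a torus with one--dimensional weight spaces.

For $A\subset\Sigma$ and $x>0$, set $\chi_A(x)=\sum_{i\in A}x^i$.

\begin{defn}
A balanced partition of $\Sigma$ is a partition into non--empty blocks
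$A_1,\ldots,A_L$, together with an involution $l\mapsto\bar l$ of
$\{1,\ldots,L\}$, such that the product
$\chi=\chi_{A_l}\,\chi_{A_{\bar l}}$ does not depend on~$l$. Its rank is
$\chi(1)=|A_l|\,|A_{\bar l}|$.
\end{defn}

The involution has at most one fixed point, because
$\chi_{A_l}=\sqrt{\chi}$ determines~$A_l$. Put
\[
 \CE_l={\rm span}\,\{e_i\ot e_j:\ i\in A_l,\ j\in A_{\bar l}\}.
\]
These subspaces are mutually orthogonal. The partition is balanced exactly
when they all have the same weights, counted with multiplicity.

\subsection{The general solution}

\begin{thm}\label{Main}
An operator $T$ is a weight preserving solution of rank $r$ if and only if
\begin{equation}\label{form}
 T=\sum_{l,k=1}^{L}\sqrt{z_l\,z_k}\;u_l\,u_k^*
\end{equation}
for the following data:\\[1mm]
a) a balanced partition of $\Sigma$ of rank $r$ with $L$ blocks;\\
b) positive numbers $z_1,\ldots,z_L$ with $z_l\,z_{\bar l}=1$;\\
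c) isometries $u_l$ of $\CC^r$ onto $\CE_l$ such that all $u_lu_k^*$ are
weight preserving.\\[1mm]
The corresponding value of $Q$ is $z_1+\ldots+z_L$.
\end{thm}

The diagonal entry of (\ref{form}) at $e_i\ot e_j$ equals $z_l$ if this
vector lies in $\CE_l$, and it vanishes if the vector lies in none of
the~$\CE_l$. So $T$ determines the partition and the numbers~$z_l$. If
$\chi=\sum_h r_hx^h$, the solutions that belong to a given partition are
parametrized by
${\mathbb R}_{>0}^{\lfloor L/2\rfloor}\times\prod_hU(r_h)^{L-1}$.

{\small
\begin{ex}\label{Two}
For $L=1$ we get $T=I_{n^2}$. For $L=n$ we get solutions of rank one,
including those of \cite{BaKu}. Any division of $\Sigma$ into two blocks
exchanged by the involution is balanced. It gives solutions with $n=a+b$,
$r=ab$ and arbitrary $Q\geq2$. They are of the type used by Pimsner and
Popa \cite{PiPo}; see \cite{LPW} for $Q=2$ and \cite{By3} for $a=1$ and
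for $a=b$.
\end{ex}

\begin{ex}
Let $\Sigma=\{0,\ldots,5\}$. Pairing $\{0\}$ with $\{3,5\}$ and $\{1\}$
with $\{2,4\}$ gives $\chi=x^3+x^5$, $r=2$, $Q\geq4$. Pairing $\{0,1\}$
with $\{4,5\}$ and $\{2,3\}$ with itself gives $\chi=x^4(1+x)^2$, $r=4$,
$Q\geq3$.
\end{ex}
}

\begin{rem}
The assumption that $H$ has distinct eigenvalues cannot be omitted.
Theorem~\ref{Main} allows only $Q=1$ and $Q\geq2$, whereas the solution
with $n=r=2$ and $Q=\sqrt2$ \cite{By1} is weight preserving for $H=0$.
\end{rem}

\section{On the range of $Q$}

\subsection{Weight preserving case}

\begin{thm}\label{Range}
Let $r<n^2$.\\[1mm]
a) For a given $\Sigma$, a weight preserving solution with parameters $r$
and $Q$ exists if and only if $\Sigma$ has a balanced partition of rank
$r$ with at most $Q$ blocks.\\[1mm]
b) Suppose that $r$ is not a perfect square. A solution with parameters
$n,r,Q$ that is weight preserving for some $\Sigma$ exists if and only if
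there are divisors $a_1,\ldots,a_k$ of $r$, not necessarily distinct, with
\[
 n=\sum_{s=1}^k\Bigl(a_s+\frac{r}{a_s}\Bigr),\qquad Q\geq2k .
\]
c) If $r$ is prime and $\Sigma=\{0,\ldots,n-1\}$, a weight preserving
solution exists if and only if $r+1$ divides $n$ and $Q\geq2n/(r+1)$.
\end{thm}

Thus the range of $Q$ is either empty or a closed half--line with an
integer endpoint. By Theorem~\ref{Main}, every weight preserving solution
other than $I_{n^2}$ belongs to a family with varying~$Q$.

\subsection{General solutions of small rank}

In this subsection, $T$ is not assumed to be weight preserving.

\begin{thm}\label{Low}
In each of the following cases, a solution with parameters $n,r,Q$ exists
if and only if $Q\geq Q_{\min}$.\\[1mm]
a) If $r=2$, $n\geq3$, and $n\equiv-j\pmod3$ with $j\in\{0,1,2\}$, then
\[
 Q_{\min}=\tfrac23\,n+j\,\bigl(\sqrt2-\tfrac43\bigr).
\]
b) If $r=3$, $n\geq4$, and $n\equiv-j\pmod4$ with $j\in\{0,1,2\}$, then
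\[
 Q_{\min}=\tfrac12\,n+j\,\bigl(\sqrt3-\tfrac32\bigr).
\]
c) If $r=4$ and $n\geq4$, then $Q_{\min}$ is given by the table
\[
\begin{array}{c|ccccc}
 n & 5k & 5k+1 & 5k+2 & 5k+3 & 5k+4\\ \hline
 Q_{\min} & 2k & 2k-2+2\sqrt2 & 2k+1 & 2k-1+2\sqrt2 & 2k+2
\end{array}
\]
\end{thm}

Parts a) and b) show that the corresponding half--lines in Theorem~2 of
\cite{By3} are optimal. Part c) shows that those for $r=4$ are optimal
except when $n\equiv1,3\pmod5$. In all three parts, $Q_{\min}$ is strictly
larger than $2n/(r+1)$ unless $r+1$ divides~$n$.

\begin{rem}\label{Open1}
For general solutions, we do not determine the range of $Q$ when $r\geq5$
or when $r=3$ and $n\equiv1\pmod4$.
\end{rem}

\section{Representations of arbitrary rank via $U_q(su_2)$}

\subsection{Notation}

We follow the conventions of \cite{By1}. Let $q>0$ and
$[k]=(q^k-q^{-k})/(q-q^{-1})$, with $[k]=k$ at $q=1$. Fix a spin
$S\geq\frac12$ and put $d=2S$, $n=d+1$. The simple module of spin $S$ has
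an orthonormal basis $e_0,\ldots,e_d$ in which
\[
 Ke_i=q^{i-S}e_i,\qquad X^+e_i=\sqrt{g_i}\,e_{i+1},\qquad X^-=(X^+)^*,
 \qquad g_i=[i+1][d-i].
\]
The comultiplication is $\Delta(X^\pm)=X^\pm\ot K+K^{-1}\ot X^\pm$,
$\Delta(K)=K\ot K$. The tensor square has the orthonormal Clebsch--Gordan
basis $|J,m\rangle_q$, labelled by integers with $|m|\leq J\leq2S$. The
vector $|J,m\rangle_q$ has weight $m+d$ in the sense of Section~2, and the
Casimir element acts on it by $[J][J+1]$.

\subsection{TL sets}

\begin{defn}
A non--empty set $\CS$ of labels $(J,m)$ is a TL set at $q$ if a positive
multiple of the projection on the span of $|J,m\rangle_q$, $(J,m)\in\CS$,
is a solution.
\end{defn}

The TL sets with one and two elements are the TL vectors and the TL pairs
of~\cite{By1}.

\begin{thm}\label{List}
a) The TL sets at $q=1$ are exactly the following.
\begin{itemize}
\item[i)] For any $S$, the set of all labels. Here $Q=1$.
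\item[ii)] For any $S$, the set $\{(0,0)\}$, and for $S=\frac32$ also
$\{(2,0)\}$. Here $Q=2S+1$.
\item[iii)] For any $S$, the $2^{2S}$ sets
\[
 \{(J,m):\ 2S-m\ \text{is odd},\ \ J\equiv p_m \!\!\pmod 2\},
\]
where the $p_m\in\{0,1\}$ are arbitrary. Here $Q=2$ and
$r=\lfloor n^2/4\rfloor$.
\item[iv)] For $S=1$, the four sets $\{(1,0),(J,m)\}$ with $J\in\{1,2\}$
and $m=\pm1$. Here $Q=2$.
\item[v)] For $S=\frac32$, the six sets obtained by adding $(2,1)$ and
$(2,-1)$ to one of
\[
 \{(0,0),(2,0)\},\qquad \{(1,0),(3,0)\},\qquad \{(J,2),(J',-2)\},
\]
where $J,J'\in\{2,3\}$. Here $Q=2$.
\end{itemize}
b) The following are TL sets at every $q>0$: the set of all labels and
$\{(0,0)\}$ for any $S$; $\{(1,0)\}$ for $S=\frac12$; $\{(2,1),(1,-1)\}$
and $\{(2,-1),(1,1)\}$ for $S=1$.

Any other set is a TL set for at most finitely many values of $q$, all of
them algebraic. If such a value differs from $1$, then $Q\geq3$.
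\end{thm}

In particular, allowing higher rank produces infinitely many further
solutions at $q=1$ but no further family with varying~$Q$.

\begin{rem}\label{Open2}
Isolated values $q\neq1$ do occur, already for $r=1$ \cite{By1}. The
solutions at these values have the form (\ref{form}), but we do not
enumerate the values.
\end{rem}

\appendix
\section{Appendix}

An operator of rank $r$ with $T^*=T$ and $T^2=QT$ can be written as
$T=tt^*$, where $t:\CC^r\to\CC^n\ot\CC^n$ and $t^*t=QI_r$. Put
$U=(t^*\ot I_n)(I_n\ot t)$. Since $t$ is injective, the last two relations
in (\ref{TL}) are equivalent to
\begin{equation}\label{UU}
 UU^*=(t^*\ot I_n)\,T_{23}\,(t\ot I_n)=I,\qquad
 U^*U=(I_n\ot t^*)\,T_{12}\,(I_n\ot t)=I .
\end{equation}
This is the unitarity criterion of \cite[Theorem 2]{By1}.

\begin{proof}[\bf Proof of Theorem~\ref{Main}]
Given the data a)--c), put $t=\sum_l\sqrt{z_l}\,u_l$. Then $tt^*$ is the
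weight preserving operator (\ref{form}), and $t^*t=(\sum_lz_l)I_r$.
Comparing the middle tensor factors, we see that
$(u_l^*\ot I_n)(I_n\ot u_k)=0$ unless $k=\bar l$. Hence
$U=\sum_l(u_l^*\ot I_n)(I_n\ot u_{\bar l})$. The $l$--th term is the
composition of the unitary maps
\[
 \CC^{A_l}\ot\CC^r\longrightarrow
 \CC^{A_l}\ot\CC^{A_{\bar l}}\ot\CC^{A_l}\longrightarrow\CC^r\ot\CC^{A_l},
\]
extended by zero. So $U$ is unitary and $T$ is a solution.

Conversely, let $T$ be a weight preserving solution. Denote by
$M_{ij}\geq0$ its diagonal entry at $e_i\ot e_j$.

{\em Step 1: identities for $M$.}
Since the weights are distinct, the entry of $T$ between two different
basis vectors that share their first or their second factor is zero. Take
the diagonal entries of (\ref{UU}) in the factor $\CC^n$ that $t$ does not
touch. We obtain, for all $i,k\in\Sigma$,
\begin{equation}\label{FG}
 t^*(F_i\ot I_n)\,t=I_r,\qquad t^*(I_n\ot G_k)\,t=I_r,
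\end{equation}
where $F_ie_j=M_{ij}e_j$ and $G_ke_j=M_{jk}e_j$. For $x>0$, put $D=x^H$
and $\chi(x)=\tr\bigl(P(D\ot D)\bigr)$. The first relation in (\ref{FG})
gives $T(F_i\ot I_n)T=T$. Multiply this by $D\ot D$, which commutes with
$T$, and take the trace. The result is
$\sum_{j,k}M_{ij}x^jM_{jk}x^k=\chi(x)$. The second relation is treated in
the same way. With ${\bf 1}=(1,\ldots,1)^t$, we thus have
\begin{equation}\label{MD}
 (MD)^2\,{\bf 1}=\chi(x)\,{\bf 1},\qquad
 (M^tD)^2\,{\bf 1}=\chi(x)\,{\bf 1}\qquad\text{for all }x>0 .
\end{equation}

{\em Step 2: the partition.}
Setting $x=1$, we see that $M^2/r$ is doubly stochastic. It is therefore a
direct sum of irreducible matrices. Let $A_1,\ldots,A_L$ be their index
sets. Draw an arrow $i\to j$ if $M_{ij}>0$. Every vertex has an outgoing
arrow, and $i,i'$ lie in the same block if and only if a path of even
length leads from $i$ to~$i'$.

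Suppose that $i\to j$ and $i'\to j'$ with $i,i'\in A_l$. Choose an arrow
$j\to k$. Then $k\in A_l$, so there is a path
$j\to k\to\cdots\to i'\to j'$ of even length. Thus all arrows from $A_l$
end in a single block $A_{\bar l}$. The map $l\mapsto\bar l$ is an
involution, since paths of length two do not leave a block.

{\em Step 3: $M$ is constant on $A_l\times A_{\bar l}$.}
By (\ref{MD}), the matrix $(MD)^2/\chi(x)$ is stochastic and fixes the
vector $MD{\bf 1}$. It has the same zero entries as $M^2$, so every vector
fixed by it is constant on each block. Hence $\sum_jM_{ij}x^j$ depends only
on the block of~$i$. This holds for all $x>0$, so $M_{ij}$ depends on $i$
only through its block. The same argument for $M^t$ shows that $M_{ij}$
depends on $j$ only through its block. Therefore $M_{ij}=z_l>0$ on
$A_l\times A_{\bar l}$, and all other $M_{ij}$ vanish.

{\em Step 4: the isometries.}
Let $E_l$ be the projection on $\CE_l$. As $T\geq0$, it annihilates every
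$e_i\ot e_j$ with $M_{ij}=0$. So $t=\sum_lE_lt$. For $k\in A_l$, the second
relation in (\ref{FG}) now reads $z_{\bar l}\,t^*E_lt=I_r$. Thus
$u_l=\sqrt{z_{\bar l}}\,E_lt$ is an isometry, and
$u_lu_l^*=z_{\bar l}E_lTE_l$ is a weight preserving projection in $\CE_l$
whose diagonal entries all equal $z_lz_{\bar l}>0$.

The largest weight of $\CE_l$ is carried by a single basis vector. This
vector is an eigenvector of the projection, whence $z_lz_{\bar l}=1$. A
projection with unit diagonal is the identity, so $u_lu_l^*=E_l$. We have
obtained $t=\sum_l\sqrt{z_l}\,u_l$. Finally, $u_lu_k^*$ is a multiple of
$E_lTE_k$. It is thus a weight preserving unitary map of $\CE_k$ onto
$\CE_l$, and the partition is balanced.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Range}]
a) Since $r<n^2$, a balanced partition of rank $r$ has $L\geq2$, and so its
involution has an orbit of length two. Such an orbit contributes
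$z_l+z_l^{-1}$ to $Q$, which is an arbitrary number $\geq2$. A fixed point
contributes~$1$. The partition therefore gives exactly the values $Q\geq L$.

b) The involution has no fixed point, so the condition is necessary by~a).
Conversely, write $r=p_1\cdots p_w$ as a product of primes, and choose
$I_s\subset\{1,\ldots,w\}$ with $a_s=\prod_{j\in I_s}p_j$. Let
$\theta_1,\ldots,\theta_w,y_1,\ldots,y_k$ be real numbers linearly
independent over~$\mathbb Q$, and let
$C_j=\{0,\theta_j,\ldots,(p_j-1)\theta_j\}$. The sumsets
$y_s+\sum_{j\in I_s}C_j$ and $-y_s+\sum_{j\notin I_s}C_j$, $s=1,\ldots,k$,
are pairwise disjoint. They form a balanced partition of their union, with
$\chi=\prod_j\chi_{C_j}$.

c) Necessity follows from b). If $n=k(r+1)$, pair the block $\{j\}$ with
$\{k-1-j+ks:\ s=1,\ldots,r\}$ for $j=0,\ldots,k-1$, and apply~a).
\end{proof}

The proof of Theorem~\ref{Low} uses the eigenspaces of the two partial
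traces of~$T$. Partial traces play a similar role for unitary R--matrices
in \cite{LPW,CoLe}. The commutation argument below is the standard one for
fixed points of a unital quantum channel \cite{Kr}.

\begin{lem}\label{Split}
For any solution of rank $r$, there are a finite index set with an
involution $l\mapsto\bar l$, positive integers $n_l$, and numbers
$\lambda_l>0$ such that
\begin{equation}\label{nQ}
 n=\sum_ln_l,\qquad Q=\frac1r\sum_ln_l\lambda_l,\qquad
 \lambda_l\lambda_{\bar l}=r .
\end{equation}
For every $l$, the numbers $a=n_l$ and $b=n_{\bar l}$ have the following
properties.\\[1mm]
i) $ab\geq r$. If $\bar l=l$, there is a solution of size $a$ and
rank~$r$.\\
ii) Either $b=ar$ or $2b\leq ar$.\\
iii) If $2b=ar$, then $a$ is even.
\end{lem}

\begin{proof}
Let $V_1,\ldots,V_r$ be the $n\times n$ coefficient matrices of the columns
of $t$, so that $\tr V_s^*V_{s'}=Q\delta_{ss'}$. The unitarity criterion
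states that the block matrix with entries $Z_{sm}=V_m\bar V_s$ is unitary.
Equivalently,
\begin{equation}\label{VV}
 \sum_mV_m\bar V_sV_{s'}^tV_m^*=\delta_{ss'}I_n .
\end{equation}
The matrices $V_s^t$ then satisfy the same relations.

Put $\Phi(x)=\sum_sV_s\bar xV_s^*$ and $\rho=\Phi(I_n)$. By (\ref{VV}),
$\Phi(\rho)=rI_n$. In particular, the $V_s^*$ have no common kernel, so
$\rho>0$. We have $\sum Z_{sm}Z_{sm}^*=\sum Z_{sm}^*Z_{sm}=rI_n$ and
$\sum Z_{sm}\rho Z_{sm}^*=\Phi(\Phi(\rho))=r\rho$. Therefore, in the
Hilbert--Schmidt norm,
\[
 \sum_{s,m}\|\rho Z_{sm}-Z_{sm}\rho\|^2=2r\tr\rho^2-2r\tr\rho^2=0 .
\]
It follows that
\[
 \rho V_m\bar\rho=\sum_s\rho Z_{sm}V_s^t=V_m\sum_s\bar V_s\rho V_s^t=rV_m .
\]
Likewise, $\sigma=\sum_sV_s^t\bar V_s$ is positive definite and
$\sigma V_m\bar\sigma=rV_m$. The matrix
$V_m^*V_m\bar\rho=rV_m^*\rho^{-1}V_m$ is Hermitian, so $\rho$ commutes
with~$\sigma$. After a change of basis $V_s\mapsto gV_sg^t$ with $g$
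unitary, both are diagonal.

Let $l$ label their joint eigenspaces, with dimensions $n_l$ and
eigenvalues $(\lambda_l,\mu_l)$. The only non--zero blocks of $V_m$ are in
the positions $(l,\bar l)$, where
$(\lambda_{\bar l},\mu_{\bar l})=(r/\lambda_l,r/\mu_l)$. The index $\bar l$
exists for every $l$ because $\rho>0$. Since $\tr\rho=rQ$, we
obtain~(\ref{nQ}).

Let $X_m$ and $Y_m$ be the blocks of $V_m$ in the positions $(l,\bar l)$
and $(\bar l,l)$. Then
\begin{gather}
 \sum_sX_sX_s^*=\lambda_lI_a,\qquad
 \sum_sX_s^t\bar X_s=\mu_{\bar l}I_b,\qquad
 \sum_mY_mY_m^*=\lambda_{\bar l}I_b,\label{XY}\\
 \sum_mY_m\bar X_sX_{s'}^tY_m^*=\delta_{ss'}I_b .\label{YX}
\end{gather}
By (\ref{YX}), the $X_s$ are linearly independent, so $ab\geq r$. If
$\bar l=l$, then $Y_m=X_m$, and the trace of (\ref{YX}) shows that the
$X_s$ are orthogonal and have equal norms. As they satisfy (\ref{VV}), they
define a solution. This proves~i).

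By (\ref{XY}), we have $a\lambda_l=b\mu_{\bar l}$, so that
$\lambda_{\bar l}\mu_{\bar l}=ar/b$. Let $v_1,\ldots,v_r$ be the standard
basis of~$\CC^r$. The maps
\[
 \xi=\mu_{\bar l}^{-1/2}\sum_sv_s\ot\bar X_s,\qquad
 \eta=\lambda_{\bar l}^{-1/2}\sum_mY_m^*\ot v_m
\]
are isometries of $\CC^b$ into $\CC^r\ot\CC^a$ and $\CC^a\ot\CC^r$. So
$p=\xi\xi^*\ot I_r$ and $p'=I_r\ot\eta\eta^*$ are projections of rank $br$
in a space of dimension~$ar^2$. Relation (\ref{YX}) gives
\[
 p'p\,p'=\frac{b}{ar}\,p' .
\]
If $b\neq ar$, then $p'(I-p)p'$ has rank $br$. Hence $br\leq ar^2-br$,
which proves~ii).

Let $2b=ar$. Then $p'(2p-I)p'=0$, and $p'$ has half of the full rank. So
the reflection $2p-I$ exchanges the range and the kernel of $p'$, that is,
it anticommutes with $2p'-I$. Let $f_{ss'}$ be the $a\times a$ blocks of
$2\xi\xi^*-I$. Conjugation by $2\eta\eta^*-I$ sends each $f_{ss'}\ot I_r$
to its negative. The families $(f_{ss'})$ and $(-f_{ss'})$ are closed under
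adjoints, and they have unitarily equivalent $r$--fold multiples. By
complete reducibility, they are themselves equivalent:
$uf_{ss'}u^*=-f_{ss'}$ for some $u\in U(a)$. Now $I_r\ot u$ anticommutes
with the invertible matrix $2\xi\xi^*-I$. Hence opposite eigenvalues of $u$
have equal multiplicities, and $a$ is even.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Low}]
{\em Existence.} For a) and b), this is Theorem~2 of \cite{By3}. For c), we
use the sum of solutions of equal rank \cite[Proposition 4]{By3}, under
which the sizes and the values of $Q$ add. In rank four, we have the
identity matrix, with $n=2$ and $Q=1$. Example~\ref{Two} gives $n=4$ and
$n=5$ with any $Q\geq2$. The tensor product of the solution with
$(n,r,Q)=(2,2,\sqrt2)$ and a solution from Example~\ref{Two} with $n=3$,
$r=2$ gives $n=6$ with any $Q\geq2\sqrt2$. The five columns of the table
are realized by the decompositions
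\[
 5k,\qquad 5(k-1)+6,\qquad 5k+2,\qquad 5(k-1)+6+2,\qquad 5k+4 .
\]

{\em Lower bounds.} Consider an orbit of the involution in
Lemma~\ref{Split}. Let $\nu$ and $c$ be its contributions to $n$ and to~$Q$.
For a fixed point, $c=\nu/\sqrt r$. For an orbit of length two with
dimensions $a\leq b$, we have $\nu=a+b$ and $c\geq2\sqrt{ab/r}$. Call
$c-2\nu/(r+1)$ the {\em excess} of the orbit. Call an orbit {\em regular}
if it has length two and $b=ar$. A regular orbit has non--negative excess,
and its $\nu$ is divisible by $r+1$. An irregular orbit of length two has
$a\leq b\leq ar/2$.

a) By ii) and iii), an irregular orbit has $a=b$ even. So $\nu$ is even and
$c\geq\nu/\sqrt2$. If the irregular orbits contribute $2\beta$ to $n$, then
$\beta\equiv j\pmod3$. The total excess is at least
$\beta(\sqrt2-\frac43)\geq j(\sqrt2-\frac43)$.

b) Put $\varepsilon=\sqrt3-\frac32<0.233$. There is no solution of size $2$
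and rank $3$ \cite[Theorem 1]{By3}, so i) gives $\nu\geq3$. An irregular
orbit has $c\geq2\sqrt2\,\nu/5$, so its excess is larger than $0.065\,\nu$.
If $\nu=3$, it is a fixed point and its excess is~$\varepsilon$. Thus every
irregular orbit has excess at least~$\varepsilon$. This settles $j=0$ and
$j=1$, and also $j=2$ if there are at least two irregular orbits. If $j=2$
and there is only one, it has $\nu\equiv2\pmod4$. For $\nu=6$, it is a
fixed point or has $a=b=3$, so its excess is at least~$2\varepsilon$. For
$\nu\geq10$, its excess is larger than $0.65>2\varepsilon$.

c) The table says that $Q_{\min}=\frac25n+e(n)$, where
\[
 e(\nu)=\min\bigl\{\tfrac15\beta+(2\sqrt2-\tfrac{12}5)\gamma:\
 \beta,\gamma\in{\mathbb Z}_{\geq0},\ \
 2\beta+\gamma\equiv\nu\!\!\pmod5\bigr\}.
\]
The function $e$ is subadditive and is smaller than $0.63$. It suffices to
prove that $c\geq\frac25\nu+e(\nu)$ for each irregular orbit. Such an orbit
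has $c\geq\sqrt2\,\nu/3$. This is enough for $\nu\geq9$. It is also enough
for $\nu=5,6,7$, where the required bounds are $2$, $2\sqrt2$, and~$3$. For
$\nu=8$, we have $c\geq\sqrt{15}>1+2\sqrt2$. For $\nu=2,4$, we have
$c\geq\nu/2$, as required. The values $\nu=1,3$ are excluded by i), since
there is no solution of size $3$ and rank $4$ \cite[Theorem 1]{By3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{List}]
Let $\CS$ be a TL set at $q$, and let $P$ be its projection. Apply
Theorem~\ref{Main} with $\Sigma=\{0,\ldots,d\}$. The case $L=1$ is the set
of all labels, so assume that $L\geq2$. Write $w_{ij}=e_i\ot e_j$. Call
$(i,j)$ {\em linked} if $w_{ij}$ belongs to one of the~$\CE_l$. The numbers
$M_{ij}=Q\|Pw_{ij}\|^2$ satisfy $M_{ij}M_{ji}=1$ for linked pairs and vanish
for the others.

Let $\CW_h$ be the subspace of weight~$h$. Call it {\em active} if
$P\neq0$ on it. On each $\CW_h$, the operator
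$\CJ=\Delta(X^+)\Delta(X^-)$ differs from the Casimir element by a scalar,
so it commutes with~$P$. With $g_{-1}=g_d=0$, we have
\begin{equation}\label{Jac}
\begin{aligned}
 \CJ w_{ij}={}&\bigl(q^{2j-d}g_{i-1}+q^{d-2i}g_{j-1}\bigr)w_{ij}\\
 &+q^{j-i+1}\sqrt{g_{i-1}g_j}\;w_{i-1,j+1}
  +q^{j-i-1}\sqrt{g_ig_{j-1}}\;w_{i+1,j-1}.
\end{aligned}
\end{equation}
Thus $\CJ$ is an irreducible real tridiagonal matrix on each~$\CW_h$, with
the basis ordered by increasing~$i$. For $1\leq h\leq d$, its first and
last diagonal entries are
\begin{equation}\label{ends}
 q^{d}g_{h-1}\qquad\text{and}\qquad q^{-d}g_{h-1}.
\end{equation}
At $q=1$, its diagonal entries are $2ij+h(d+1-h)$.

{\em Step 1: if $\CW_{i+j}$ is active and $i\neq j$, then $(i,j)$ is
linked.}
Suppose that $\CW_{i+j}$ is active and $Pw_{ij}=0$. If $P$ annihilated an
end vector or two adjacent vectors of the basis of $\CW_{i+j}$, then it
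would annihilate the whole subspace by~(\ref{Jac}). So both neighbours of
$w_{ij}$ exist and are linked. Apply $P$ to (\ref{Jac}) and compare norms.
Do the same for the pair $(j,i)$, which is not linked either. We get
\[
 q^4g_{i-1}g_j\,M_{i-1,j+1}=g_ig_{j-1}\,M_{i+1,j-1},\qquad
 q^4g_{j-1}g_i\,M_{j-1,i+1}=g_jg_{i-1}\,M_{j+1,i-1}.
\]
Since $M_{ab}M_{ba}=1$ for linked pairs, these relations imply
$g_i/g_{i-1}=g_j/g_{j-1}$. The ratio $g_i/g_{i-1}$ is strictly decreasing
in $i$, because $[k]^2>[k-1][k+1]$. Hence $i=j$.

{\em Step 2: the partitions with $L=2$.}
The involution exchanges the two blocks. Let $\epsilon_i=\pm1$ indicate the
block of $i$, with $\epsilon_0=1$. A pair is linked exactly when
$\epsilon_i\epsilon_j=-1$. By Step~1, for $i\neq j$, this product depends
only on $i+j$. Hence the signs $\delta_i=\epsilon_i\epsilon_{i+1}$,
$0\leq i<d$, satisfy $\delta_i=\delta_j$ whenever $|i-j|\geq2$. For
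$d\geq4$, they are all equal. Therefore either the sequence $\epsilon$
alternates, or it is one of
\begin{equation}\label{exc}
 (+,+,-),\qquad(+,-,-),\qquad(+,+,-,-),\qquad(+,-,-,+).
\end{equation}

{\em Step 3: $L=2$ and $q\neq1$.}
For each sequence in (\ref{exc}), the range of $P$ in $\CW_2$ is spanned by
a vector $(c_0,0,c_2)$ with $c_0c_2\neq0$. This is an eigenvector of $\CJ$,
so the two entries (\ref{ends}) are equal, which is false. Hence $\epsilon$
alternates.

Suppose that $d\geq3$. Let $P_{ik}$ and $\CJ_{ik}$, $0\leq i,k\leq3$, be
the matrix entries on~$\CW_3$. By (\ref{form}), $P_{02}=P_{13}=0$, and
$\bigl(\begin{smallmatrix}P_{01}&P_{03}\\P_{21}&P_{23}\end{smallmatrix}\bigr)$
is a non--zero multiple of a unitary matrix. The $(0,3)$ entry of
$P\CJ=\CJ P$, together with (\ref{ends}), gives $P_{03}=0$. Then $P_{12}=0$
and $P_{01}\neq0$. But the $(0,2)$ entry gives
$P_{01}\CJ_{12}=\CJ_{01}P_{12}$, a contradiction.

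For $d=1$, we obtain $\{(0,0)\}$ and $\{(1,0)\}$. For $d=2$, we have
$\CS=\{(J,-1),(J',1)\}$. By (\ref{Jac}), in both $\CW_1$ and $\CW_3$ the
eigenvectors are $(q^2,1)$ for spin $2$ and $(1,-q^2)$ for spin~$1$.
Theorem~\ref{Main} requires $M_{01}/M_{10}=M_{21}/M_{12}$, so $J\neq J'$.
Thus every TL set with $q\neq1$ and $L\leq2$ is listed in~b). Since
$Q\geq L$, this proves the last assertion of~b).

{\em Step 4: $L=2$ and $q=1$.}
Let $F$ be the flip of the two tensor factors. It acts on $|J,m\rangle_1$
by $(-1)^{2S-J}$, so it commutes with~$P$. Hence $M$ is symmetric, all
$z_l$ equal $1$, and $Q=L$. This holds for any~$L$. For $L=2$, we claim
that $P=\frac12(I\pm F)$ on each active subspace, with the minus sign if
the subspace has odd dimension.

If $\epsilon$ alternates, the active subspaces are the $\CW_h$ with $h$
odd. On such a subspace, $G=2P-I$ changes the parity of $i$,
by~(\ref{form}). Write $\CJ=\CJ_0+\CJ_1$, where $\CJ_0$ is the diagonal
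part. The commutator $[G,\CJ_0]$ changes the parity and $[G,\CJ_1]$
preserves it, so both vanish. Two distinct basis vectors of $\CW_h$ have the
same value of $ij$ only if they are exchanged by~$F$. Hence $GF$ is
diagonal. It commutes with the irreducible matrix $\CJ_1$, so it is a
scalar, and $G=\pm F$.

For the sequences (\ref{exc}), the active subspaces have dimension $2$,
$3$, or~$4$. In dimension $2$, the claim holds because $P$ has rank one and
commutes with~$F$. In dimension $3$, the range of $P$ is spanned by an
eigenvector of $\CJ$ with zero middle entry, which is $(1,0,-1)$. Dimension
$4$ occurs only for $d=h=3$. There $P$ has rank two and diagonal
entries~$\frac12$. The vectors $|J,0\rangle_1$, $J=0,1,2,3$, are
proportional to
\[
 (1,-1,1,-1),\qquad(3,-1,-1,3),\qquad(1,1,-1,-1),\qquad(1,3,3,1).
\]
They contribute $\frac14,\frac9{20},\frac14,\frac1{20}$ to the first
diagonal entry. So $P$ corresponds to $J\in\{0,2\}$ or to $J\in\{1,3\}$,
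and the claim follows.

Conversely, take any sequence from Step~2, and any allowed choice of signs
on the subspaces that contain a linked pair. Then $2P$ has the form
(\ref{form}) with $z_1=z_2=1$ and $u_2u_1^*=\pm F$ on each weight space
of~$\CE_1$. So it is a solution. The alternating sequences give~iii). The
first two sequences in (\ref{exc}) give iv), and the last two give~v).

{\em Step 5: $L\geq3$ and $q=1$.}
Let $h$ be the lowest active weight. Then $h=\min A_l+\min A_{\bar l}$ for
every~$l$. In particular, $h\leq d$, and $\CW_h$ contains exactly $L$
linked basis vectors. The diagonal entry of $P$ at each of them is $1/L$,
so $P$ has rank one on~$\CW_h$. Its range there is spanned by a real
eigenvector $(c_0,\ldots,c_h)$ of $\CJ$ with $c_0=1$ and
$c_i\in\{0,\pm1\}$. From $L\geq3$ and Step~1, we get $h\geq2$ and
$c_1=\pm1$.

Subtract $h(d+1-h)$ from $\CJ$, and let $E$ be the resulting eigenvalue.
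The first two rows of the eigenvalue equation are
\[
 \sqrt{g_0g_{h-1}}\;c_1=E,\qquad
 \sqrt{g_0g_{h-1}}+2(h-1)\,c_1+\sqrt{g_1g_{h-2}}\;c_2=E\,c_1 .
\]
Since $c_1^2=1$, they give $c_2\neq0$ and $g_1g_{h-2}=4(h-1)^2$, that is,
\[
 (d-1)(d-h+2)=2(h-1).
\]
As $2\leq h\leq d$, this forces $h=d$. By Step~1, $L\geq n-1$, so at most
one block has more than one element. Because $L\geq3$, there is an $l$ for
which both $A_l$ and $A_{\bar l}$ are singletons. Hence $r=1$. The TL sets
of rank one at $q=1$ are given by Theorem~5 of \cite{By1}. They are those
in ii), together with $\{(1,0)\}$ for $S=\frac12$, which belongs to~iii).
This completes the proof of~a).

{\em Step 6: dependence on $q$.}
The sets listed in b) are TL sets for all $q>0$, by Theorems 5 and~6 of
\cite{By1} (the set of all labels gives $T=I_{n^2}$). Let $\CS$ be any
non--empty set of labels, with projection $P=P(q)$. Put
\[
 f(q)=\bigl(\tr P_{12}P_{23}\bigr)^2-nr\,\tr\bigl((P_{12}P_{23})^2\bigr).
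\]
By Theorem~1 of \cite{By1}, $\CS$ is a TL set at $q$ if and only if
$f(q)=0$ and $P_{12}P_{23}\neq0$, and then $Q^2=nr/\tr P_{12}P_{23}$.

On each $\CW_h$, the eigenvalues of $\CJ$ are distinct for all $q>0$, and
$P$ is a Lagrange interpolation polynomial in~$\CJ$. So $f$ is real
analytic on $(0,\infty)$ and algebraic over~${\mathbb Q}(q)$. If
$f\not\equiv0$, a relation $\sum_ka_k(q)f^k=0$ of least degree with
$a_k\in{\mathbb Q}[q]$ has $a_0\neq0$. Every zero of $f$ is then a root
of~$a_0$, which gives finitely many algebraic values of~$q$.

Suppose that $f\equiv0$. At $q=1$, the two partial traces of $P$ are equal
because $P$ commutes with $F$, and $\tr P_{12}P_{23}$ is the trace of their
product. It is therefore positive. So $\CS$ is a TL set for all $q$ near
$1$, and $Q$ is continuous there. If $r=1$, then $\CS$ is listed in b), by
Proposition~8 and Theorem~5 of \cite{By1}. If $r\geq2$, then $Q\leq2$ at
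$q=1$ by part~a). Hence $Q<3$ for some $q\neq1$, and $\CS$ is listed in b)
by Step~3.
\end{proof}

\end{document}
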